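\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\med}{median}
\DeclareMathOperator{\td}{td}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bern}{\mathcal B}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fr}[1]{\langle #1\rangle}

\title[Greedy records for polypositroids]
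{Greedy Records for the Ehrhart Polynomials of Positroids and Polypositroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(P\subset\R^n\) be a lattice polypositroid, for example the base polytope
of a positroid. We attach a number of greedy records to each pair formed by a
lattice point of \(P\) and a permutation in \(S_{n-1}\), and we prove
\[
\sum_{b\in P\cap\Z^n}\ \sum_{\pi\in S_{n-1}}t^{\rec_P(b,\pi)}
=(n-1)!\,\ehr(P,t).
\]
Thus a single threshold scan interprets every Ehrhart coefficient of every
positroid. For fences it reduces to the statistic of Huang and Kahane. The
proof extends Huang's Bernstein transfer to polypositroids by a short induction
on faces. It is independent of the recent theorem of Li and Shao that these
coefficients are nonnegative. Sorting the scan by faces yields a local formula
for \(\ehr(P,t)\) whose weights are zero or explicit products of beta numbers.
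Consequently the mixed Ehrhart coefficients of the Minkowski summands of a
polypositroid are nonnegative, and the toric variety of a simple polypositroid
has effective Todd class.
\end{abstract}

\maketitle

\section{Introduction}

Let \(P\) be a lattice polytope. Its Ehrhart polynomial \(\ehr(P,t)\) counts the
lattice points of the dilate \(tP\) for positive integers \(t\). If
\(\dim P\le d\), then \(d!\,\ehr(P,t)\) has integer coefficients, and when these
are nonnegative one would like to know what they count. Ferroni, Morales, and
Panova proved nonnegativity for the order polynomials of fences and skew shapes,
and they raised this question for the zig-zag poset \cite[Problem~5.3]{FMP}.
Huang \cite{Huang} and Kahane \cite{Kahane} independently answered it for all
fences by a greedy permutation statistic. Til\`epe \cite{Tilepe} then proved
Kahane's conjectured extension to skew shapes.

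The order polytopes of fences are the base polytopes of snake matroids, and so
they are special cases of the conjecture of Ferroni, Jochemko, and Schr\"oter
that positroids have nonnegative Ehrhart coefficients
\cite[Conjecture~6.3]{FJS}. General matroids do not \cite{FerroniNot}. The
conjecture was proved for lattice path matroids \cite{FMPlattice},
series-parallel matroids \cite{LiShaoSP}, and paving positroids
\cite{LiuZhang}. Li and Shao \cite{LiShao} recently proved it in full, for all
lattice polypositroids, by controlling the signs of recursively defined
integral operators. Objects counted by the coefficients are known for
hypersimplices and slices of boxes \cite{FerroniHyp,FerroniMcGinnis} and for
Schubert matroids \cite{Kahane}, and lattice path matroids are reduced to fences
in \cite{FMPlattice}. To our knowledge no such description was available for
positroids in general. We give one here.

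Following Lam and Postnikov \cite{LP}, a \emph{polypositroid} is a polytope
\(P\subset\R^n\) with the following two properties. Every edge is parallel to
some \(e_p-e_q\), and \(P\) is cut out of a hyperplane
\(x_1+\cdots+x_n=\text{const}\) by upper bounds on coordinate sums over cyclic
intervals of \([n]\). The base polytope of a positroid is a lattice
polypositroid \cite[Theorem~2.1]{LP}, and its lattice points are the indicator
vectors of the bases.

Fix \(b\in P\cap\Z^n\). For \(0\le i<j\le n-1\), say that \(i\) \emph{supports}
\(j\) if \(x_{i+1}+\cdots+x_j\) attains its minimum over \(P\) at \(b\), and
that \(i\) \emph{caps} \(j\) if this sum attains its maximum at \(b\). Given
\(\pi\in S_{n-1}\), put \(h_0=0\) and scan \(j=1,\ldots,n-1\). Position \(j\) is
a \emph{record} if \(\pi_j\) is larger than the threshold \(h_i\) of each of its
supports and smaller than the threshold of each of its caps. A record receives
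the threshold \(h_j=\pi_j\). Any other position receives the largest support
threshold if \(\pi_j\) is too small, and the smallest cap threshold if \(\pi_j\)
is too large. Let \(\rec_P(b,\pi)\) be the number of records.

\begin{theorem}\label{thm:main}
For every lattice polypositroid \(P\subset\R^n\),
\[
\sum_{b\in P\cap\Z^n}\ \sum_{\pi\in S_{n-1}}t^{\rec_P(b,\pi)}
=(n-1)!\,\ehr(P,t).
\]
In particular, for a positroid on \([n]\), the coefficient of \(t^k\) on the
right is the number of pairs of a basis and a permutation with exactly \(k\)
records.
\end{theorem}

Theorem~\ref{thm:main} implies the theorem of Li and Shao, which we do not use.
It also implies the fence identity of Huang and Kahane
(Remark~\ref{rem:fences}). We prove three further results.
\begin{enumerate}[label=(\roman*)]
\item The scan is intertwined with lattice-point summation by the Bernstein
basis (Theorem~\ref{thm:transfer}). As a consequence, the distribution in
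Theorem~\ref{thm:main} is unchanged when the initial threshold is given any
other rank among the letters of \(\pi\) (Corollary~\ref{cor:first-letter}).
\item There is a local formula
\[
\ehr(P,t)=\sum_{F}\alpha(F)\vol(F)\,t^{\dim F},
\]
summed over the faces of \(P\), in which \(\alpha(F)\) depends only on the
normal cone of \(F\). Each weight is zero or a product of numbers
\(p!\,q!/(p+q+1)!\) (Theorem~\ref{thm:local}).
\item If \(P_1+\cdots+P_r\) is a polypositroid and the summands are lattice
polytopes, then the number of lattice points of \(t_1P_1+\cdots+t_rP_r\) is a
polynomial with nonnegative coefficients. The Todd class of the toric variety
of a simple polypositroid is effective, with coefficients \(\alpha(F)\)
(Corollaries~\ref{cor:mixed} and~\ref{cor:todd}).
\end{enumerate}

Several ingredients have close precedents. The continuous threshold model and
the one-variable Bernstein identity come from \cite[Section~3]{Huang}. The
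two-sided threshold update is the median rule by which Til\`epe computes
Kahane's blocks in a skew shape \cite{Kahane,Tilepe}. Operators consisting of
endpoint evaluations and an integral kernel also occur in \cite{LiShao}. Local
formulas with weights of unspecified sign exist for all lattice polytopes
\cite{McMullen,PT,BV}, while the Todd class of the permutohedral variety is not
effective in large dimension \cite{CastilloLiu}. The new point is that the
threshold model depends linearly on the indicator function of the polytope.
This allows the transfer to be checked face by face, and the faces that occur
are products of smaller polypositroids.

Section~\ref{sec:records} defines the statistic and its continuous model.
Section~\ref{sec:transfer} proves the transfer and Theorem~\ref{thm:main}.
Section~\ref{sec:faces} treats the face refinement and its consequences.

\section{Greedy records for alcoved sets}\label{sec:records}

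We work with partial sums. Put \(d=n-1\), and index the coordinates of
\(y\in\R^{d+1}\) by \(0,\ldots,d\). We write \(\fr y=y-\lfloor y\rfloor\) for
the fractional part of a real number.

\begin{definition}\label{def:alcoved}
An \emph{alcoved set} is a nonempty set of the form
\[
A=\{y\in\R^{d+1}: y_j-y_i\le c_{ij}\text{ for all }i,j\},
\qquad c_{ij}\in\Z.
\]
We replace each \(c_{ij}\) by the least total bound along a path from \(i\) to
\(j\), the empty path being allowed. This does not change \(A\), and it gives
\(c_{ii}=0\) and \(c_{ik}\le c_{ij}+c_{jk}\). Set
\[
P(A)=\{(y_1-y_0,\ \ldots,\ y_d-y_{d-1},\ y_0-y_d):y\in A\}.
\]
We call \(A\) \emph{polypositroidal} if every edge of the polytope \(P(A)\) is
parallel to some \(e_p-e_q\).
\end{definition}

An alcoved set is invariant under adding multiples of \((1,\ldots,1)\), and each
slice \(y_0=\text{const}\) is a copy of \(P(A)\). Sums of the coordinates of
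\(P(A)\) over proper cyclic intervals are exactly the differences \(y_j-y_i\).
Hence, after an integer translation of the last coordinate, the lattice
polypositroids in \(\R^n\) are the polytopes \(P(A)\) with \(A\)
polypositroidal. Faces of \(A\) correspond to faces of \(P(A)\). A face of a
polypositroidal set is polypositroidal, because it arises by turning some
inequalities into equalities and its edges are edges of the original polytope.

\begin{lemma}[Projections]\label{lem:projection}
The projection of an alcoved set \(A\) to a nonempty set \(J\) of coordinates is
the alcoved set defined by the bounds \(c_{ij}\) with \(i,j\in J\). In
particular, \(c_{ij}=\max_A(y_j-y_i)\). If \((y_0,\ldots,y_{j-1})\) extends to a
point of \(A\), then the possible values of \(y_j\) form the interval
\([L_j,H_j]\), where
\[
L_j(y)=\max_{i<j}\,(y_i-c_{ji}),
\qquad
H_j(y)=\min_{i<j}\,(y_i+c_{ij}).
\]
\end{lemma}

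\begin{proof}
Suppose that \((y_i)_{i\in J}\) satisfies the bounds within \(J\), and let
\(j\notin J\). For \(i,i'\in J\) we have
\(y_i-y_{i'}\le c_{i'i}\le c_{i'j}+c_{ji}\), so
\(y_i-c_{ji}\le y_{i'}+c_{i'j}\). Thus the bounds on \(y_j\) define a nonempty
interval. Adding one coordinate at a time proves all the assertions.
\end{proof}

\begin{definition}\label{def:records}
Let \(A\) be an alcoved set, let \(a\in A\cap\Z^{d+1}\), and let
\(u=(u_0,\ldots,u_d)\) be a real sequence. For \(i<j\), say that \(i\)
\emph{supports} \(j\) if \(a_i-a_j=c_{ji}\), and that \(i\) \emph{caps} \(j\) if
\(a_j-a_i=c_{ij}\). Put \(h_0=u_0\), and for \(j=1,\ldots,d\) put
\[
\ell_j=\max\{h_i:i\text{ supports }j\},
\qquad
r_j=\min\{h_i:i\text{ caps }j\},
\]
\[
h_j=\med(\ell_j,u_j,r_j).
\]
Here \(\max\varnothing=-\infty\) and \(\min\varnothing=+\infty\). The position
\(j\ge1\) is a \emph{record} if \(\ell_j<u_j<r_j\). The number of records is
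denoted by \(\rec_A(a,u)\).
\end{definition}

The records depend only on the relative order of \(u_0,\ldots,u_d\). The
statistic of the introduction is the case \(a_j=b_1+\cdots+b_j\) and
\(u=(0,\pi_1,\ldots,\pi_d)\). The proof of Proposition~\ref{prop:scan} below
shows that \(\ell_j\le r_j\) always holds.

\begin{example}\label{ex:pyramid}
Consider the rank-two positroid on \([4]\) in which \(2\) and \(3\) are
parallel. For the basis \(\{3,4\}\), position \(1\) is supported by \(0\), and
position \(2\) is supported by \(0\) and \(1\). Position \(3\) is supported by
\(0\) and capped by \(1\) and \(2\). For \(\pi=132\), the first two positions
are records with thresholds \(1\) and \(3\). Position \(3\) is not a record:
its letter is below the latest threshold, but it exceeds \(h_1\). Summing over
\(\pi\in S_3\) gives
\[
\begin{array}{c@{\qquad}ccccc}
\toprule
\text{basis}&12&13&14&24&34\\
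\midrule
\sum_\pi t^{\rec}&6&6t&3t+3t^2&3t+2t^2+t^3&t+4t^2+t^3\\
\bottomrule
\end{array}
\]
The total is \((t+1)(t+2)(2t+3)\), which is \(3!\) times the Ehrhart polynomial
of the base polytope, a pyramid over a square.
\end{example}

We next combine the scans for all lattice points into one measure on \(A\).

\begin{definition}\label{def:measure}
Fix \(t\ge0\). For real numbers \(L\le H\), let
\[
m_{[L,H]}=\fr L\,\delta_L+t\dd y\big|_{[L,H]}+(1-\fr H)\,\delta_H .
\]
For \(L=H\) this is the unit mass \(\delta_L\). The \emph{threshold measure} of
an alcoved set \(A\), started at \(y_0\in\R\), is the iterated measure
\[
\mu_A^{y_0}=m_{[L_1,H_1]}(\mathrm dy_1)\,m_{[L_2,H_2]}(\mathrm dy_2)\cdots
m_{[L_d,H_d]}(\mathrm dy_d)
\]
on the slice of \(A\) with first coordinate \(y_0\). For \(d=0\) it is
\(\delta_{y_0}\).
\end{definition}

\begin{proposition}\label{prop:scan}
Let \(A\) be an alcoved set and \(\theta\in[0,1)\). For every bounded Borel
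function \(\varphi\),
\[
\int\varphi\dd\mu_A^{\theta}
=\sum_{\substack{a\in A\cap\Z^{d+1}\\ a_0=0}}\
\int_{(0,1)^d}t^{\rec_A(a,u)}\,\varphi(a+h)\dd u_1\cdots\mathrm du_d,
\]
where \(u_0=\theta\) and \(h=(h_0,\ldots,h_d)\) is the threshold sequence of
\((a,u)\).
\end{proposition}

\begin{proof}
We compare the two sides one coordinate at a time. Suppose that
\(y_i=a_i+h_i\), with \(a_i\in\Z\) and \(h_i\in[0,1)\), has been chosen for
\(i<j\). The floor function commutes with maxima, minima, and integer shifts, so
\(\lfloor L_j(y)\rfloor=L_j(a)\) and \(\lfloor H_j(y)\rfloor=H_j(a)\). Thus
\(m_{[L_j(y),H_j(y)]}\) is carried by the intervals \([a_j,a_j+1)\) with
\(a_j\in\Z\) and \(L_j(a)\le a_j\le H_j(a)\). By Lemma~\ref{lem:projection},
these integers \(a_j\) are exactly the possible next coordinates of a lattice
point of \(A\).

Fix such an integer \(a_j\). In the expression
\[
L_j(y)-a_j=\max_{i<j}\bigl(h_i+(a_i-a_j-c_{ji})\bigr),
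\]
the integer in the inner parentheses is zero if \(i\) supports \(j\), and it is
negative otherwise. Hence \(L_j(y)-a_j\) equals \(\ell_j\) if \(j\) has a
support, and it is negative otherwise. Likewise, \(H_j(y)-a_j\) equals \(r_j\)
if \(j\) has a cap, and it is at least \(1\) otherwise. In particular
\(\ell_j\le r_j\).

The part of \(m_{[L_j(y),H_j(y)]}\) on \([a_j,a_j+1)\) therefore has three
pieces. There is an atom of mass \(\ell_j\) at \(a_j+\ell_j\) if \(j\) has a
support, an atom of mass \(1-r_j\) at \(a_j+r_j\) if \(j\) has a cap, and
density \(t\) between these two points. This is the distribution of
\(a_j+\med(\ell_j,u_j,r_j)\) for a uniform \(u_j\in(0,1)\), with the event
\(\ell_j<u_j<r_j\) weighted by \(t\).
\end{proof}

\section{The Bernstein transfer proof}\label{sec:transfer}

Until the proof of Theorem~\ref{thm:main}, let \(t\) be a positive integer. For
a function \(g:\Z\to\R\), define the piecewise polynomial
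\[
\Bern g(y)=\sum_{k=0}^{t-1}\binom{t-1}{k}\fr y^k(1-\fr y)^{t-1-k}\,
g\bigl(t\lfloor y\rfloor+k\bigr).
\]
The operator \(\Bern\) is linear and fixes constants. For \(c\in\Z\),
\begin{equation}\label{eq:shift}
\Bern g(y+c)=\Bern\bigl(g(\,\cdot+tc)\bigr)(y).
\end{equation}
The first lemma is a form of the summation identities of
\cite[Section~3]{Huang} on the whole real line.

\begin{lemma}[Bernstein summation]\label{lem:summation}
Let \(G:\Z\to\R\), and put \(G^-(k)=G(k-1)\) and \(g=G-G^-\). For all real
\(L\le H\),
\[
\int\Bern g\dd m_{[L,H]}=\Bern G(H)-\Bern G^-(L).
\]
\end{lemma}

\begin{proof}
Put \(\Phi(y)=(1-\fr y)\,\Bern G^-(y)+\fr y\,\Bern G(y)\). By Pascal's rule, for
\(a\in\Z\) and \(0\le\theta<1\),
\[
\Phi(a+\theta)=\sum_{k=0}^{t}\binom tk\theta^k(1-\theta)^{t-k}\,G^-(ta+k).
\]
As \(\theta\to1\), the right side tends to \(G^-(ta+t)=\Phi(a+1)\), so \(\Phi\)
is continuous. Differentiating in \(\theta\) gives \(\Phi'=t\,\Bern g\) away
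from the integers. Hence
\[
\int\Bern g\dd m_{[L,H]}
=\fr L\,\Bern g(L)+\Phi(H)-\Phi(L)+(1-\fr H)\,\Bern g(H).
\]
Since \(\Bern g=\Bern G-\Bern G^-\), we have
\(\Phi(H)+(1-\fr H)\Bern g(H)=\Bern G(H)\) and
\(\Phi(L)-\fr L\Bern g(L)=\Bern G^-(L)\).
\end{proof}

The threshold measure is defined as a product of conditional measures, but it
depends linearly on the indicator function \(\mathbf 1_A\).

\begin{lemma}[Additivity]\label{lem:additive}
Let \(A_1,\ldots,A_N\subset\R^{d+1}\) be alcoved sets, and suppose that
\(\sum_s\gamma_s\mathbf 1_{A_s}=0\) for some real numbers \(\gamma_s\). Then
\(\sum_s\gamma_s\mu_{A_s}^{y_0}=0\) for every \(y_0\).
\end{lemma}

\begin{proof}
We use induction on \(d\). For \(d=0\), every \(A_s\) is \(\R\), and the claim
is clear. Let \(d\ge1\), fix \(y_0\), and write \(y'=(y_0,\ldots,y_{d-1})\). Let
\(A_s'\) be the projection of \(A_s\) that forgets \(y_d\), and let
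\([L^s(y'),H^s(y')]\) be the fiber of \(A_s\) over \(y'\in A_s'\).

The hyperplanes \(y_j-y_i\in\Z\) divide \(\R^d\) into relatively open cells.
Every alcoved set in \(\R^d\) is a finite union of cells, and the closure of a
cell is an alcoved set. By induction on \(\dim\sigma\), the indicator function
of a cell \(\sigma\) is a linear combination of indicator functions of alcoved
subsets of \(\overline\sigma\). By the induction hypothesis, the assignment
\(\mathbf 1_{A'}\mapsto\mu_{A'}^{y_0}\) extends linearly. It therefore sends
\(\mathbf 1_\sigma\) to a signed measure \(\nu_\sigma\) supported on
\(\overline\sigma\), and
\[
\mu_{A_s}^{y_0}
=\sum_{\sigma\subseteq A_s'}\nu_\sigma(\mathrm dy')\,
m_{[L^s(y'),H^s(y')]}(\mathrm dy_d).
\]
It remains to prove, for each cell \(\sigma\) and each
\(y'\in\overline\sigma\), that
\begin{equation}\label{eq:fiber}
\sum_{s:\ \sigma\subseteq A_s'}\gamma_s\,m_{[L^s(y'),H^s(y')]}=0.
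\end{equation}

All sums over \(s\) below are restricted to \(\sigma\subseteq A_s'\). Choose
\(y^*\in\sigma\). The function
\(\sum_s\gamma_s\mathbf 1_{[L^s(y^*),H^s(y^*)]}\) vanishes on \(\R\). Its right
and left jumps at a point \(v\) give
\[
\sum_{s:\ H^s(y^*)=v}\gamma_s=0,
\qquad
\sum_{s:\ L^s(y^*)=v}\gamma_s=0 .
\]
Any two functions \(y_i+c\) and \(y_{i'}+c'\) with \(c,c'\in\Z\) compare in the
same way at all points of \(\sigma\). Hence two functions \(H^s\) that agree at
\(y^*\) agree on \(\sigma\), and by continuity on \(\overline\sigma\). The same
holds for the functions \(L^s\). Finally, for a bounded Borel function \(\psi\)
we have \(\int\psi\dd m_{[L,H]}=U(H)-V(L)\), where
\[
U(H)=t\int_0^H\psi+(1-\fr H)\psi(H),
\qquad
V(L)=t\int_0^L\psi-\fr L\psi(L).
\]
Grouping the indices \(s\) by the value \(H^s(y^*)\) shows that
\(\sum_s\gamma_sU(H^s(y'))=0\). Grouping them by \(L^s(y^*)\) shows that
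\(\sum_s\gamma_sV(L^s(y'))=0\). This proves \eqref{eq:fiber}.
\end{proof}

The hypothesis on edge directions enters only through the next lemma, which is
the familiar product decomposition of the faces of a generalized permutohedron.

\begin{lemma}[Splitting]\label{lem:splitting}
Let \(F\subset\R^{d+1}\) be polypositroidal, and suppose that \(y_d-y_i\) is
constant on \(F\) for some \(i<d\). Let \(F'\), \(F_1\), and \(F_2\) be the
projections of \(F\) to the coordinates \(\{0,\ldots,d-1\}\),
\(\{0,\ldots,i\}\), and \(\{i,\ldots,d-1\}\), respectively. Then \(F_1\) and
\(F_2\) are polypositroidal, and
\[
F'=\{(y_0,\ldots,y_{d-1}):(y_0,\ldots,y_i)\in F_1,\
(y_i,\ldots,y_{d-1})\in F_2\}.
\]
\end{lemma}

\begin{proof}
Put \(Q=P(F)\), \(J_1=\{1,\ldots,i\}\cup\{d+1\}\), and
\(J_2=\{i+1,\ldots,d\}\). The coordinate sum over \(J_2\) is constant on \(Q\).
Thus every edge of \(Q\) is parallel to some \(e_p-e_q\) with \(p\) and \(q\) in
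the same set \(J_1\) or \(J_2\).

Write a linear functional as \(\xi=\xi_1+\xi_2\), with \(\xi_k\) supported on
\(J_k\). On each edge direction, one of \(\xi_1,\xi_2\) vanishes and the other
equals \(\xi\). A vertex maximizes a functional exactly when the functional does
not increase along any edge leaving it. So a vertex that maximizes \(\xi\) also
maximizes \(\xi_1\) and \(\xi_2\). It follows that \(Q\) has the same support
function as the product \(Q_1\times Q_2\) of its projections to \(\R^{J_1}\) and
\(\R^{J_2}\). Hence \(Q=Q_1\times Q_2\), and the edges of each factor are
parallel to edges of \(Q\).

The sets \(F_1\) and \(F_2\) are alcoved by Lemma~\ref{lem:projection}, and
\(P(F_k)\) is \(Q_k\) with its last coordinate translated. The description of
\(F'\) is the equality \(Q=Q_1\times Q_2\) written in partial sums.
\end{proof}

For an alcoved set \(A\subset\R^{d+1}\), define the summation operator
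\[
T_Ag(k)=\sum_{\substack{z\in tA\cap\Z^{d+1}\\ z_0=k}}g(z_d).
\]
In particular, \(T_A1\) is the constant function \(\ehr(P(A),t)\).

\begin{theorem}[Bernstein transfer]\label{thm:transfer}
Let \(A\subset\R^{d+1}\) be polypositroidal. For every \(g:\Z\to\R\) and every
\(y_0\in\R\),
\[
\int\Bern g(y_d)\dd\mu_A^{y_0}=\Bern(T_Ag)(y_0).
\]
In particular, the total mass of \(\mu_A^{y_0}\) is \(\ehr(P(A),t)\) for every
\(y_0\).
\end{theorem}

\begin{proof}
The last assertion is the case \(g=1\). We prove the identity by induction on
\(d\). For \(d=0\), both sides equal \(\Bern g(y_0)\). Let \(d\ge1\), let \(A'\)
be the projection of \(A\) that forgets \(y_d\), and write \(L=L_d\) and
\(H=H_d\). Choose \(G\) with \(g=G-G^-\). Integrating over \(y_d\) by
Lemma~\ref{lem:summation}, we obtain
\[
\int\Bern g(y_d)\dd\mu_A^{y_0}
=\int\bigl(\Bern G(H(y'))-\Bern G^-(L(y'))\bigr)\dd\mu_{A'}^{y_0}.
\]
Summing over \(z_d\) gives the parallel identity \(T_Ag=S_HG-S_LG^-\), where
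\[
S_HG(k)=\sum_{\substack{z'\in tA'\cap\Z^{d}\\ z_0=k}}G\bigl(tH(z'/t)\bigr)
\]
and \(S_L\) is defined with \(L\) in place of \(H\). It therefore suffices to
prove that, for every \(G:\Z\to\R\),
\begin{equation}\label{eq:upper}
\int\Bern G(H(y'))\dd\mu_{A'}^{y_0}=\Bern(S_HG)(y_0),
\end{equation}
together with the same identity for \(L\).

For a nonempty set \(I\subseteq\{0,\ldots,d-1\}\), let \(F_I\) be the face of
\(A\) on which \(y_d=y_i+c_{id}\) for all \(i\in I\). We omit the sets \(I\) for
which it is empty. The projection of this face is
\[
F_I'=\{y'\in A':H(y')=y_i+c_{id}\text{ for all }i\in I\}.
\]
The sets \(F_{\{i\}}'\) cover \(A'\), and \(F_I'=\bigcap_{i\in I}F_{\{i\}}'\).
Inclusion--exclusion and Lemma~\ref{lem:additive} give
\begin{equation}\label{eq:incl-excl}
\mathbf 1_{A'}=\sum_I(-1)^{|I|-1}\mathbf 1_{F_I'},
\qquad
\mu_{A'}^{y_0}=\sum_I(-1)^{|I|-1}\mu_{F_I'}^{y_0}.
\end{equation}

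Fix \(I\), choose \(i\in I\), and put \(c=c_{id}\). Apply
Lemma~\ref{lem:splitting} to \(F_I\), and let \(F_1\) and \(F_2\) be the two
factors. The fibers that define the threshold measure of \(F_I'\) are those of
\(F_1\) up to coordinate \(i\), and those of \(F_2\) afterward. Hence
\[
\mu_{F_I'}^{y_0}
=\mu_{F_1}^{y_0}(\mathrm dy_1\cdots\mathrm dy_i)\,
 \mu_{F_2}^{y_i}(\mathrm dy_{i+1}\cdots\mathrm dy_{d-1}).
\]
Both factors are polypositroidal and have at most \(d\) coordinates, so the
induction hypothesis applies to them. The total mass of \(\mu_{F_2}^{y_i}\) is
therefore \(E=\ehr(P(F_2),t)\), whatever the value of \(y_i\). On \(F_I'\) we
have \(H=y_i+c\). Put \(G_c=G(\,\cdot+tc)\). By \eqref{eq:shift} and the
induction hypothesis for \(F_1\),
\[
\int\Bern G(H(y'))\dd\mu_{F_I'}^{y_0}
=E\int\Bern G_c(y_i)\dd\mu_{F_1}^{y_0}
=\Bern\bigl(E\,T_{F_1}G_c\bigr)(y_0).
\]
The same product decomposition gives
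\[
\sum_{\substack{z'\in tF_I'\cap\Z^{d}\\ z_0=k}}G\bigl(tH(z'/t)\bigr)
=E\,T_{F_1}G_c(k).
\]
Summing the last two identities over \(I\), with the signs in
\eqref{eq:incl-excl}, proves \eqref{eq:upper}. The identity for \(L\) follows in
the same way from the faces on which \(y_d=y_i-c_{di}\) for all \(i\in I\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(A\) be the polypositroidal set that corresponds to \(P\). Apply
Proposition~\ref{prop:scan} with \(\theta=0\) and \(\varphi=1\). The numbers
\(u_1,\ldots,u_d\) exceed \(u_0\), and their relative order is uniformly
distributed on \(S_d\). The total mass of \(\mu_A^0\) is therefore
\[
\frac1{d!}\sum_{b\in P\cap\Z^n}\ \sum_{\pi\in S_d}t^{\rec_P(b,\pi)}.
\]
By Theorem~\ref{thm:transfer}, this equals \(\ehr(P,t)\) for every positive
integer \(t\). The two polynomials are thus equal.
\end{proof}

\begin{corollary}[Independence of the first letter]\label{cor:first-letter}
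Let \(A\subset\R^{d+1}\) be polypositroidal, and fix \(k\in\{0,\ldots,d\}\).
Then
\[
\sum_{\substack{a\in A\cap\Z^{d+1}\\ a_0=0}}\ \sum_u t^{\rec_A(a,u)}
=d!\,\ehr(P(A),t),
\]
where \(u\) runs over the permutations of \(\{0,\ldots,d\}\) with \(u_0=k\).
\end{corollary}

\begin{proof}
Denote the left side by \(R_k\). In Proposition~\ref{prop:scan}, condition on
the number of \(u_j\) that are smaller than \(\theta\). With
Theorem~\ref{thm:transfer}, this gives
\[
\sum_{k=0}^d\binom dk\theta^k(1-\theta)^{d-k}\,\frac{R_k}{d!}=\ehr(P(A),t)
\qquad(0\le\theta<1).
\]
The Bernstein polynomials of degree \(d\) are linearly independent and sum to
\(1\), so every \(R_k/d!\) equals the right side.
\end{proof}

\begin{remark}[Fences]\label{rem:fences}
Let \(Q\) be a fence whose elements are \(1,\ldots,d\) in path order. Define
\(A\) by \(0\le y_j-y_0\le1\) and by \(y_i\le y_j\) for \(i<_Qj\). The edges of
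an order polytope are parallel to indicator vectors of connected subposets.
Here these are intervals, so \(A\) is polypositroidal.

The lattice points \(a\) with \(a_0=0\) correspond to the order ideals
\(I=\{j\in Q:a_j=0\}\). Outside \(I\), the threshold is \(0\) and no record
occurs. On each connected component of \(I\), the first position is a record,
and each later letter is compared with the current threshold in the direction
of the edge just crossed. Up to reflection, this is the scan of
\cite{Huang,Kahane}. The order polynomial satisfies
\[
\ehr(P(A),t)=\Omega(Q;t+1)=\sum_I\Omega(I;t),
\]
and it is multiplicative over components. By induction on \(d\),
Theorem~\ref{thm:main} shows that the term \(a=0\) is \(d!\,\Omega(Q;t)\). This
is the fence theorem of \cite{Huang,Kahane}.
\end{remark}

\begin{remark}[The sum over bases is needed]\label{rem:shift}
In the fence case, \(d!\,\ehr(P,t-1)\) is the distribution of a statistic on
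permutations alone. This fails for general positroids. Let \(\Delta\) be the
hypersimplex \(\{x\in[0,1]^8:\sum_ix_i=4\}\), and let \(P\) be the Schubert
matroid polytope cut from it by \(x_1+x_2+x_3+x_4\le3\). Counting the removed
points gives
\[
\ehr(P,t-1)=\ehr(\Delta,t-1)-\sum_{j=1}^{t-1}\binom{j+2}{3}^2 .
\]
The first term on the right is an odd polynomial by Ehrhart reciprocity, and the
sum equals \(t^7/252+t^6/72+\cdots\). Hence the coefficient of \(t^6\) on the
left is \(-1/72\).
\end{remark}

\section{Face refinements and the Todd class}\label{sec:faces}

Let \(A\) be an alcoved set, and let \(F\) be a nonempty face of \(A\). We write
\(\dim F\) and \(\vol(F)\) for the dimension and the relative volume of the
corresponding face of \(P(A)\). A fundamental cell of the lattice parallel to
the face has volume \(1\), and so does a point.

\begin{definition}\label{def:blocks}
For \(i<j\), say that \(i\) \emph{supports} \(j\) on \(F\) if
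\(y_i-y_j=c_{ji}\) throughout \(F\), and that \(i\) \emph{caps} \(j\) on \(F\)
if \(y_j-y_i=c_{ij}\) throughout \(F\). The \emph{blocks} of \(F\) are the
connected components of the graph on \(\{0,\ldots,d\}\) formed by these pairs.
An index is a \emph{root} if it has neither a support nor a cap. For a block
\(\beta\), let \(p_\beta\) be the number of its elements that have a support but
no cap, and let \(q_\beta\) be the number that have a cap but no support. Put
\[
\alpha(F)=\prod_\beta\frac{p_\beta!\,q_\beta!}{(p_\beta+q_\beta+1)!}
\]
if every block contains exactly one root, and put \(\alpha(F)=0\) otherwise.
\end{definition}

The tight inequalities define the affine hull of \(F\), so there are
\(\dim F+1\) blocks. The least element of each block is a root. The equation
\(y_j-y_i=c_{ij}\) holds on \(F\) exactly when the functional \(y_j-y_i\) lies
in the outer normal cone of \(F\). Hence \(\alpha(F)\) depends only on that
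cone.

\begin{lemma}[Density on a face]\label{lem:density}
If some block of \(F\) contains two roots, then the relative interior of \(F\)
has \(\mu_A^{y_0}\)-measure zero. Otherwise, let \(y_\beta\) be the coordinate
at the root of the block \(\beta\). The restriction of \(\mu_A^{y_0}\) to the
relative interior of \(F\) is then
\[
t^{\dim F}\prod_\beta\fr{y_\beta}^{p_\beta}(1-\fr{y_\beta})^{q_\beta}
\prod_{\beta\not\ni0}\mathrm dy_\beta .
\]
\end{lemma}

\begin{proof}
At a point of the relative interior, \(y_j=L_j\) exactly when \(j\) has a
support on \(F\), and \(y_j=H_j\) exactly when \(j\) has a cap on \(F\). So for
\(j\ge1\), the \(j\)-th factor of the threshold measure contributes as follows.
It gives \(t\dd y_j\) if \(j\) is a root, an atom of mass \(\fr{y_j}\) if \(j\)
has a support but no cap, an atom of mass \(1-\fr{y_j}\) if \(j\) has a cap but
no support, and a unit atom if \(j\) has both.

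The restricted measure thus has a density with respect to Lebesgue measure in
the root coordinates other than \(y_0\). Coordinates in one block differ by
fixed integers on \(F\), so they have the same fractional part. If two roots lie
in the same block, this confines the root coordinates to a null set. Otherwise
there are \(\dim F\) roots other than \(0\), and multiplying the contributions
gives the stated density.
\end{proof}

\begin{theorem}[Nonnegative local formula]\label{thm:local}
For every lattice polypositroid \(P\),
\[
\ehr(P,t)=\sum_F\alpha(F)\vol(F)\,t^{\dim F},
\]
where the sum is over the nonempty faces of \(P\).
\end{theorem}

\begin{proof}
Let \(A\) correspond to \(P\), and let \(N\) be a positive integer. The dilate
\(NA\) is polypositroidal, and its face \(NF\) has the same supports and caps as
\(F\). Apply Theorem~\ref{thm:transfer} and Lemma~\ref{lem:density} to \(NA\),
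and average over \(y_0\in[0,1)\). Comparing coefficients of \(t^k\) gives
\[
N^k\,[t^k]\ehr(P,t)
=\sum_F\int_0^1\!\!\int
\prod_\beta\fr{y_\beta}^{p_\beta}(1-\fr{y_\beta})^{q_\beta}
\prod_{\beta\not\ni0}\mathrm dy_\beta\dd y_0 .
\]
Here \(F\) runs over the \(k\)-dimensional faces with one root in each block,
and the inner integral is over the slice of \(NF\) at \(y_0\).

The \(k\) root coordinates other than \(y_0\) are lattice coordinates on this
slice, and the integrand is bounded and periodic in each of them. Apart from a
region of volume \(O(N^{k-1})\), the slice is a union of
\(\vol(F)N^k+O(N^{k-1})\) unit lattice cubes, uniformly in \(y_0\). Since
\[
\int_0^1\theta^p(1-\theta)^q\dd\theta=\frac{p!\,q!}{(p+q+1)!},
\]
the term of \(F\) is \(\alpha(F)\vol(F)N^k+O(N^{k-1})\). Divide by \(N^k\) and
let \(N\to\infty\).
\end{proof}

\begin{example}
The base polytope of the uniform matroid \(U_{2,4}\) is an octahedron. Among its
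twelve edges, two have weight \(0\), four have weight \(1/6\), four have weight
\(1/4\), and two have weight \(1/3\). The sum \(7/3\) is the linear coefficient
of its Ehrhart polynomial \(\frac23t^3+2t^2+\frac73t+1\).
\end{example}

Whether a polytope is a polypositroid depends only on its normal fan. Indeed,
the fan determines the edge directions, and a polytope is defined by inequalities
from a given set of functionals exactly when each normal cone is generated by
functionals from that set. Theorem~\ref{thm:local} therefore applies, with the
same weights, to all lattice polytopes that have the normal fan of \(P\).

\begin{corollary}[Mixed Ehrhart positivity]\label{cor:mixed}
Let \(P_1,\ldots,P_r\subset\R^n\) be lattice polytopes whose Minkowski sum is a
polypositroid. Then \(\#\bigl((t_1P_1+\cdots+t_rP_r)\cap\Z^n\bigr)\), for
positive integers \(t_1,\ldots,t_r\), is a polynomial in these variables with
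nonnegative coefficients.
\end{corollary}

\begin{proof}
All the polytopes \(t_1P_1+\cdots+t_rP_r\) have the same normal fan. The face
that belongs to a given cone is \(t_1F_1+\cdots+t_rF_r\), where the \(F_s\) are
fixed faces of the \(P_s\). Its volume is a polynomial whose coefficients are
nonnegative multiples of mixed volumes, and mixed volumes are nonnegative
\cite[Section~5.1]{Schneider}. The claim follows from Theorem~\ref{thm:local}.
\end{proof}

\begin{corollary}[Effective Todd class]\label{cor:todd}
Let \(P\subset\R^n\) be a simple lattice polypositroid of dimension \(n-1\), and
let \(X\) be its projective toric variety. Let \(V_F\subseteq X\) be the orbit
closure that corresponds to a face \(F\). Then \(X\) is smooth, and
\[
\td(X)=\sum_F\alpha(F)\,[V_F]\qquad\text{in }H^*(X;\mathbb Q).
\]
\end{corollary}

\begin{proof}
The facet normals \(y_j-y_i\) belong to a totally unimodular system. So the
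simplicial normal cones are unimodular, and \(X\) is smooth. We use the
following standard facts \cite[Sections~5.2 and~5.3]{Fulton}. The ring
\(H^*(X;\mathbb Q)\) is generated by divisor classes. An ample invariant divisor
\(D\) corresponds to a lattice polytope \(P_D\) with the same normal fan as
\(P\). This polytope has \(\int_Xe^D\td(X)\) lattice points, and its face of
type \(F\) has volume \(\int_{V_F}e^D\).

By Theorem~\ref{thm:local}, the class \(\td(X)-\sum_F\alpha(F)[V_F]\) pairs to
zero with \(e^D\) for every ample \(D\). Replacing \(D\) by its multiples shows
that it pairs to zero with each power \(D^k\). The ample cone is open, so these
powers span \(H^*(X;\mathbb Q)\). The class vanishes by Poincar\'e duality.
\end{proof}

\section{Concluding remarks}

The statistic is defined for every alcoved set, but Theorem~\ref{thm:main} needs
a hypothesis. For the simplex \(y_0\le y_2\le y_1\le y_3\le y_0+1\), the record
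polynomial is \(t^3+7t^2+10t+6\), whereas \(3!\,\ehr\) is \(t^3+6t^2+11t+6\).
No nonnegative formula can cover all alcoved sets, because some order polytopes
have negative Ehrhart coefficients \cite{LiuTsuchiya}. On the other hand, the
median rule is exact for skew shapes by \cite{Tilepe}, and their order polytopes
need not be polypositroids. We do not know a single argument that covers both
classes. Our proof also uses inclusion--exclusion, and it remains open to give a
direct bijection for Theorem~\ref{thm:main} of the kind that \cite{Huang}
constructs for fences.

\begin{thebibliography}{99}

\bibitem{BV}
N.~Berline and M.~Vergne,
\emph{Local Euler--Maclaurin formula for polytopes},
Mosc. Math. J. \textbf{7} (2007), 355--386.

\bibitem{CastilloLiu}
F.~Castillo and F.~Liu,
\emph{On the Todd class of the permutohedral variety},
Algebr. Comb. \textbf{4} (2021), 387--407.

\bibitem{FerroniHyp}
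L.~Ferroni,
\emph{Hypersimplices are Ehrhart positive},
J. Combin. Theory Ser. A \textbf{178} (2021), 105365.

\bibitem{FerroniNot}
L.~Ferroni,
\emph{Matroids are not Ehrhart positive},
Adv. Math. \textbf{402} (2022), 108337.

\bibitem{FJS}
L.~Ferroni, K.~Jochemko, and B.~Schr\"oter,
\emph{Ehrhart polynomials of rank two matroids},
Adv. in Appl. Math. \textbf{141} (2022), 102410.

\bibitem{FerroniMcGinnis}
L.~Ferroni and D.~McGinnis,
\emph{Lattice points in slices of prisms},
Canad. J. Math. \textbf{77} (2025).

\bibitem{FMP}
L.~Ferroni, A.~H. Morales, and G.~Panova,
\emph{Skew shapes, Ehrhart positivity and beyond},
arXiv:2503.16403.

\bibitem{FMPlattice}
L.~Ferroni, A.~H. Morales, and G.~Panova,
\emph{Ehrhart positivity for lattice path matroids},
arXiv:2605.22673.

\bibitem{Fulton}
W.~Fulton,
\emph{Introduction to Toric Varieties},
Ann. of Math. Stud. 131, Princeton University Press, 1993.

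\bibitem{Huang}
P.~C. Huang,
\emph{Bernstein transfers and greedy records for fence and circular-fence order
polynomials},
arXiv:2607.22767.

\bibitem{Kahane}
Y.~Kahane,
\emph{Combinatorial interpretation of the coefficients of the order polynomial
of fence posets},
arXiv:2607.11225.

\bibitem{LP}
T.~Lam and A.~Postnikov,
\emph{Polypositroids},
Forum Math. Sigma \textbf{12} (2024), e42.

\bibitem{LiShaoSP}
Y.~Li and S.~Shao,
\emph{Series-parallel extensions and Ehrhart positivity},
arXiv:2610.03122.

\bibitem{LiShao}
Y.~Li and S.~Shao,
\emph{Polypositroids are Ehrhart positive},
arXiv:2611.36392.

\bibitem{LiuZhang}
Feihu Liu and Z.~Zhang,
\emph{Ehrhart positivity for paving positroids},
arXiv:2610.21501.

\bibitem{LiuTsuchiya}
Fu Liu and A.~Tsuchiya,
\emph{Stanley's non-Ehrhart-positive order polytopes},
Adv. in Appl. Math. \textbf{108} (2019), 1--10.

\bibitem{McMullen}
P.~McMullen,
\emph{Weakly continuous valuations on convex polytopes},
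Arch. Math. (Basel) \textbf{41} (1983), 555--564.

\bibitem{PT}
J.~Pommersheim and H.~Thomas,
\emph{Cycles representing the Todd class of a toric variety},
J. Amer. Math. Soc. \textbf{17} (2004), 983--994.

\bibitem{Schneider}
R.~Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory},
2nd ed., Cambridge University Press, 2014.

\bibitem{Tilepe}
A.~Til\`epe,
\emph{Annular obstructions and skew-shape block identities},
arXiv:2611.14506.

\end{thebibliography}

\end{document}
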